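\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\renewcommand{\proofname}{\normalfont\bfseries Proof}
\renewcommand{\qedsymbol}{\textbf{qed}}

\newcommand{\G}{\mathbf{G}}
\newcommand{\Ab}{\overline{\mathcal A}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{A Short Proof of the Lewandowski-Thiemann Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given that degenerate spin webs are strongly degenerate.
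This was conjectured by Lewandowski and Thiemann and first established by
Fleischhack for compact, connected and semisimple structure groups. Here the
parallel transports between selected segments of the web are treated as
arbitrary parameters, which reduces the problem to the norm of one finite
product of projections. The argument covers all compact connected Lie groups
and gives an exponential rate. For $O(2)$ the statement is shown to fail.
\end{abstract}

\section{Introduction}
General relativity is invariant under all smooth diffeomorphisms. A
quantization based on parallel transports can reflect this only if it admits
smooth paths, and not just analytic ones. Finitely many smooth paths, however,
may meet and separate infinitely often, so they need not fit into a finite
graph. Baez and Sawin \cite{BS} therefore replaced graphs by webs. Lewandowski
and Thiemann \cite{LT} labelled webs by representations and averaged the
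resulting states over the diffeomorphism group. This averaging excludes the
degenerate spin webs, in which the paths through some common segment can couple
to the trivial representation. To see that invariant operators are compatible
with the exclusion, they needed a seemingly stronger property: nothing should
remain of a state once the trivial representation has been projected out on a
suitable sequence of segments. They conjectured that every degenerate spin web
is strongly degenerate in this sense.

The argument proposed in \cite{LT} relies on the independence of the portions
of the web between the segments. Fleischhack \cite{F3} observed that the
required kind of independence can fail, and proved the conjecture for compact,
connected and semisimple groups by showing that it holds approximately. His
proof, the only one known to us, combines a bounded generation theorem for
powers of the structure group \cite{F2}, Pr\'ager's theorem on products of
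projections \cite{Pr}, and a perturbation estimate along a carefully thinned
sequence of segments.

In this article we dispense with these three ingredients, because the
distribution of the intermediate parallel transports turns out to be
irrelevant. Each segment contributes an average over a diagonal subgroup of
$\G^n$, and the intermediate transports merely conjugate these subgroups. The
subgroups generate $\G^n$ modulo its centre, \emph{however each of them is
conjugated}. So one round of segments gives a strict contraction for every
value of the intermediate transports, and a uniform one because these range
over a compact set. Repeating the round proves the conjecture, with an
exponential rate and without semisimplicity.

Several ideas are borrowed. Writing the norm in question as a product of
finite-dimensional projections, and visiting all types of segments cyclically,
is due to \cite{F3}. So is the decomposition into hyphs, for which we give a
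short argument. The commutator trick in Lemma \ref{lem:gen} is that of the
Serre-Ribet lemma \cite[Lemma 5.2.2]{Ri}; for webs it was used in
\cite[Theorem II.1]{LT} and \cite{F2}. The equality case for products of
projections is classical \cite{Ha}, and its use for averages over subgroups is
familiar from random circuits \cite{BH}. All of these steps are proven below.

We proceed as follows. After fixing the framework, we prove the generation
statement in Section \ref{sect:sep} and collect the geometry of webs in Section
\ref{sect:webs}. Section \ref{sect:op} contains the contraction estimate, from
which the conjecture is derived in Section \ref{sect:conj}. The last section,
which is not needed for the proof, shows that connectedness cannot be dropped.

\section{Preliminaries}
We work in the setting of \cite{F3}; see \cite{BS,F1,LT} for background. Let
$M$ be a manifold and $\G$ a compact Lie group with identity $e$ and normalized
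Haar measure $\dd g$. Paths are piecewise smooth immersions $[0,1]\to M$.
Modulo reparametrizations and retracings they form a groupoid $\mathcal P$. An
edge is a path without self-intersections. Unless called open, parameter
intervals are compact and have positive length, and restrictions of paths to
them are regarded as paths. The space of generalized connections is
$\Ab=\Hom(\mathcal P,\G)$. Thus $A(\gamma\delta)=A(\gamma)A(\delta)$ for
$A\in\Ab$, where $\gamma$ is traversed first. For a tuple $w$ of $n$ paths,
$A(w)\in\G^n$ is defined componentwise.

A finite ordered set of edges is a hyph iff each edge has a free point. This is
a point of the edge, together with a direction, such that no segment of the
edge starting there in that direction is a segment of an earlier edge. The
Ashtekar-Lewandowski measure $\mu_0$ on $\Ab$ is characterized by the property
that the parallel transports along the edges of any hyph are independent and
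Haar distributed \cite{F1}.

Besides elementary representation theory, we use one fact about groups: a
compact connected Lie group is generated by its centre and its commutators
\cite[Chapter 6]{HM}. In the semisimple case the commutators suffice.

\section{Separating Families}
\label{sect:sep}
\begin{Definition}
\begin{itemize}
\item For $v\subseteq\{1,\dots,n\}$ and $g\in\G$, let $g^v\in\G^n$ have the
components $g$ at the positions in $v$, and $e$ elsewhere.
\item A family of subsets of $\{1,\dots,n\}$ is called \df{separating} iff
every $i$ lies in some member, and the members containing $i$ have intersection
$\{i\}$.
\end{itemize}
\end{Definition}

\begin{Lemma}
\label{lem:gen}
Let $\G$ be connected, let $v_1,\dots,v_m$ be a separating family, and let
$b_1,\dots,b_m\in\G^n$ be arbitrary. Then $\G^n$ is generated by its centre and
the elements $b_k^{-1}g^{v_k}b_k$ with $g\in\G$ and $1\le k\le m$.
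\end{Lemma}
\begin{proof}
Let $K$ be the generated subgroup, and fix $i$. For $u\ni i$, let $N_u$ consist
of the $i$-th components of those elements of $K$ that equal $e$ outside $u$.
This is a subgroup of $\G$ containing the centre, and $N_{v_k}=\G$ whenever
$i\in v_k$. If one element equals $e$ outside $u$ and another outside $u'$,
then their commutator equals $e$ outside $u\cap u'$. So if $N_u=N_{u'}=\G$,
then $N_{u\cap u'}$ contains all commutators as well as the centre, and equals
$\G$. Intersecting all $v_k$ that contain $i$, we get $N_{\{i\}}=\G$. Hence $K$
contains every factor of $\G^n$.
\end{proof}

\section{Regular Segments of Webs}
\label{sect:webs}
\begin{Definition}
Let $w=(w_1,\dots,w_n)$ be a tuple of edges.
\begin{itemize}
\item The \df{type} of a point $x\in\im w$ is the set $\{i\mid x\in\im w_i\}$.
\item The point $x$ is \df{regular} iff it is neither an endpoint nor a
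nondifferentiable point of any $w_i$, and $\im w$ is an embedded interval near
$x$. The set of types of regular points is denoted by $V_w$.
\item A parameter $t$ is \df{regular} iff all points $w_i(t)$ are. A
\df{regular segment} is a restriction $w_i|_I$ to an interval $I$ of regular
parameters.
\end{itemize}
\end{Definition}

A \df{web} \cite{BS} is a finite union of tassels, any two of which meet at
most in final points of their paths. The paths of a tassel start at a common
base point and have different images. They are parametrized so that they meet
only at equal parameter values, and every type of a regular point recurs at
regular points arbitrarily close to the base. The remaining axioms of \cite{BS}
will not be needed. A regular point has a neighbourhood meeting only one
tassel, and by compactness the points of a tassel close to its base have small
parameters. So every web $w=(w_1,\dots,w_n)$ has the following properties.
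\begin{itemize}
\item[(W1)] $w_i(t)=w_j(t')$ implies $t=t'$.
\item[(W2)] $w_i\ne w_j$ for $i\neq j$.
\item[(W3)] Every $v\in V_w$ is the type of regular points $w_i(t)$ with
arbitrarily small $t$.
\end{itemize}

\begin{Lemma}
\label{lem:types}
For every web $w$ we have:
\begin{enumerate}
\item The type is constant along each regular segment.
\item For all $v\in V_w$ and $\varepsilon>0$, there is a regular segment of
type $v$ whose parameter interval lies in $(0,\varepsilon)$.
\item $V_w$ is separating.
\end{enumerate}
\end{Lemma}
\begin{proof}
Near a regular point $x$, the set $\im w$ is an interval. Each path through $x$
is injective and does not end there, so it covers a neighbourhood of $x$ in
that interval. The other paths avoid a neighbourhood of $x$. Hence the type is
constant near $x$, which gives the first assertion.

Remove from $(0,1)$ the finitely many parameters where some path is not smooth,
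and the boundaries of the closed sets $\{t\mid w_i(t)=w_j(t)\}$. The remainder
$R$ is open and dense. On a small open interval $J$ around $t\in R$, any two
paths are equal or disjoint. By (W1), the set $\im w\setminus w_i(J)$ is then
compact, so $\im w$ coincides with the arc $w_i(J)$ near $w_i(t)$. Thus all
$t\in R$ are regular. The second assertion follows from (W3), the local
constancy of the type and the density of $R$.

Finally, for $t\in R$ the type of $w_i(t)$ lies in $V_w$ and contains $i$.
Given $j\ne i$, we can choose $t\in R$ with $w_i(t)\ne w_j(t)$, by (W2) and
density. Then this type does not contain $j$, by (W1).
\end{proof}

Next we isolate the parallel transports along given segments. We write $I>I'$
iff $\min I>\max I'$.

\begin{Lemma}
\label{lem:fact}
Let $s_1,\dots,s_N$ be regular segments of a web $w$, with types
$v_1,\dots,v_N$ and parameter intervals $I_1>\dots>I_N$. Then the $s_l$ belong
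to a hyph, whose remaining edges meet them at most in endpoints, such that
\begin{equation}
\label{eq:fact}
A(w)=a_{N+1}\,g_N^{v_N}a_N\cdots g_1^{v_1}a_1
\qquad\text{for all $A\in\Ab$.}
\end{equation}
Here $g_l=A(s_l)$, and the components of the $a_l\in\G^n$ are fixed products of
parallel transports along the remaining edges.
\end{Lemma}
\begin{proof}
Call an interval $J$ nice iff it has an endpoint $t$ such that any two paths of
$w$ that agree near $t$ in $J$ agree on all of $J$. As there are only finitely
many pairs of paths, all sufficiently short intervals with a given endpoint are
nice. Consequently, every interval $[c,d]$ can be cut into finitely many nice
ones. Indeed, let $\sigma>c$ be the supremum of those $t\le d$ for which
$[c,t]$ can be cut in this way. The short intervals ending at $\sigma$ show
that the supremum is attained, and those starting at $\sigma$ show that
$\sigma=d$.

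On $I_l$, any two paths are equal or disjoint by Lemma \ref{lem:types}, so
$I_l$ is nice. Hence $[0,1]$ can be cut into finitely many nice intervals $J$,
with the $I_l$ among them. Consider the distinct edges $w_i|_J$. By (W1), those
over different intervals meet at most in endpoints. Those over the same
interval share no segment starting at its distinguished endpoint $t$. So
$w_i(t)$ is a free point of $w_i|_J$, and these edges form a hyph.

Now $A(w)$ is the ordered product of the $A(w|_J)$. We have
$A(w|_{I_l})=g_l^{v_l}c_l$, where $c_l$ involves only the edges over $I_l$ that
are disjoint from $s_l$. Collecting the factors between the $g_l^{v_l}$ gives
\eqref{eq:fact}.
\end{proof}

\section{Operator-Valued Integrals}
\label{sect:op}
Fix irreducible unitary representations $\varphi_1,\dots,\varphi_n$ of $\G$.
Their outer tensor product $\varphi$ is an irreducible representation of $\G^n$
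on a finite-dimensional space $X$. We regard $\End X$ as a Hilbert space with
scalar product $\tr(B^\ast C)$, and use the operator norm for linear maps on
this space.

\begin{Definition}
For $v\subseteq\{1,\dots,n\}$, $g\in\G$, $a\in\G^n$ and $B\in\End X$, we set
\begin{align*}
P_v&:=\int_\G\varphi(g^v)\,\dd g, &
D_v(g)&:=\varphi(g^v)-P_v,\\
E_vB&:=\int_\G D_v(g)\,B\,D_v(g)^\ast\,\dd g, &
U_aB&:=\varphi(a)\,B\,\varphi(a)^\ast .
\end{align*}
The set $v$ is called \df{degenerate} iff $P_v\ne0$.
\end{Definition}
The map $U_a$ is unitary, and $P_v$ is the orthogonal projection onto the
vectors fixed by all $\varphi(g^v)$. So $v$ is degenerate iff the
$\G$-representation $\bigotimes_{i\in v}\varphi_i$ contains the trivial one.

\begin{Lemma}
\label{lem:proj}
$E_v$ is an orthogonal projection on $\End X$. If $E_vB=B$, then $B$ commutes
with all $\varphi(g^v)$, and $P_vB=0$.
\end{Lemma}
\begin{proof}
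From $\varphi(g^v)P_v=P_v=P_v\varphi(g^v)$ we get $D_v(h)D_v(g)=D_v(hg)$ and
$D_v(g)^\ast=D_v(g^{-1})$. The invariance of the Haar measure then gives
$E_v^2=E_v=E_v^\ast$. The other two assertions follow from
$\varphi(h^v)D_v(g)=D_v(hg)$ and $P_vD_v(g)=0$.
\end{proof}

\begin{Proposition}
\label{prop:contr}
Let $\G$ be connected, and let $v_1,\dots,v_m$ be a separating family with at
least one degenerate member. Then
\[
\theta:=\sup_{a_1,\dots,a_m\in\G^n}
\norm{E_{v_m}U_{a_m}\cdots E_{v_1}U_{a_1}}<1 .
\]
\end{Proposition}
\begin{proof}
Clearly $\theta\le1$. Suppose $\theta=1$. By compactness there are
$a_1,\dots,a_m$ and $B\neq0$ such that the product preserves the norm of $B$.
An orthogonal projection shortens every vector that it does not fix. Reading
the product from the right, we therefore find that $E_{v_k}$ fixes $U_{b_k}B$
for every $k$, where $b_k:=a_k\cdots a_1$.

By Lemma \ref{lem:proj}, $B$ commutes with all $\varphi(b_k^{-1}g^{v_k}b_k)$.
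The centre of $\G^n$ acts by scalars, so $B$ commutes with all of
$\varphi(\G^n)$ by Lemma \ref{lem:gen}. By Schur's lemma, $B$ is a nonzero
multiple of the identity. But then $P_{v_k}U_{b_k}B=0$ means $P_{v_k}=0$ for
every $k$, contrary to the assumption.
\end{proof}

\section{Conjecture of Lewandowski and Thiemann}
\label{sect:conj}
To every edge $s$ belongs a projection $p_s$ on $L^2(\Ab,\mu_0)$, which selects
the trivial representation along $s$ \cite{LT,F3}. We need its definition only
in the following case. Let $s$ belong to a hyph whose other edges meet $s$ at
most in endpoints, and let $\Psi$ be a continuous function of the parallel
transports along this hyph. Then $p_s\Psi$ is the Haar integral of $\Psi$ over
the variable $A(s)$.

\begin{Definition}
\begin{itemize}
\item A \df{spin web} is a web $w=(w_1,\dots,w_n)$ whose paths are labelled by
irreducible representations $\varphi_1,\dots,\varphi_n$ of $\G$. Its \df{spin
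web space} is spanned by the matrix elements $T^i_j$, in an orthonormal basis
of $X$, of the function $T(A):=\varphi(A(w))$.
\item The spin web is \df{weakly degenerate} iff some $v\in V_w$ is degenerate.
\item It is \df{strongly degenerate} iff there are disjoint regular segments
$s_1,s_2,\dots$ such that
\[
\lim_{N\to\infty}(1-p_{s_1})\cdots(1-p_{s_N})\Psi=0
\]
for every $\Psi$ in the spin web space.
\end{itemize}
\end{Definition}
By Lemma \ref{lem:types}, it makes no difference whether weak degeneracy is
tested at regular points or at regular parameters.

\begin{Theorem}[Lewandowski-Thiemann Conjecture]
\label{thm:main}
Let $\G$ be a compact connected Lie group. Then weak and strong degeneracy of a
spin web are equivalent.

Moreover, in the degenerate case the segments can be chosen such that
\begin{equation}
\label{eq:rate}
\sum_{i,j}\norm{(1-p_{s_1})\cdots(1-p_{s_N})\,T^i_j}^2
\le\theta^{\lfloor N/m\rfloor}\dim X
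\end{equation}
for all $N$, where $m=\#V_w$, and $\theta<1$ depends only on $\G$, $V_w$ and
the labels.
\end{Theorem}
\begin{proof}
\begin{enumerate}
\item \emph{Action of the projections.}
Let $s_1,\dots,s_N$ be as in Lemma \ref{lem:fact}, and apply $\varphi$ to
\eqref{eq:fact}. The variable $g_l$ occurs only in the factor
$\varphi(g_l^{v_l})$, so $p_{s_l}$ replaces this factor by $P_{v_l}$. With the
projections acting entrywise, we obtain
\begin{equation}
\label{eq:F}
\begin{split}
F&:=(1-p_{s_1})\cdots(1-p_{s_N})\,T\\
&\phantom{:}=\varphi(a_{N+1})\,D_{v_N}(g_N)\varphi(a_N)\cdots
D_{v_1}(g_1)\varphi(a_1).
\end{split}
\end{equation}

\item \emph{The nondegenerate case.}
Let $P_v=0$ for all $v\in V_w$. Then \eqref{eq:F} with $N=1$ gives $(1-p_s)T=T$
for every regular segment $s$. Since $T$ has unitary values, it is nonzero, and
the spin web is not strongly degenerate.

\item \emph{Choice of the segments.}
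Let now some member of $V_w=\{v_1,\dots,v_m\}$ be degenerate. As $V_w$ is
separating, Proposition \ref{prop:contr} provides $\theta<1$. Continue the list
periodically by $v_{l+m}:=v_l$. Using Lemma \ref{lem:types}, choose
successively regular segments $s_l$ of type $v_l$ with parameter intervals
$I_1>I_2>\cdots$. They are disjoint by (W1).

\item \emph{The estimate.}
The left-hand side of \eqref{eq:rate} equals $\int\tr(FF^\ast)\,\dd\mu_0$. By
the hyph property, $g_1,\dots,g_N$ are independent, Haar distributed and
independent of $(a_1,\dots,a_{N+1})$. So we may integrate over them first. For
fixed $a_1,\dots,a_{N+1}$, equation \eqref{eq:F} gives
\[
\int_{\G^N}\tr(FF^\ast)\,\dd g_1\cdots\dd g_N
=\tr\bigl(E_{v_N}U_{a_N}\cdots E_{v_1}U_{a_1}\id\bigr).
\]
The product contains $\lfloor N/m\rfloor$ complete rounds, each of norm at most
$\theta$, and its other factors have norm at most $1$. As $\norm{\id}^2=\dim X$,
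the Cauchy-Schwarz inequality bounds the trace by
$\theta^{\lfloor N/m\rfloor}\dim X$. This bound does not depend on the $a_l$,
which proves \eqref{eq:rate}. Strong degeneracy follows by linearity.
\qedhere
\end{enumerate}
\end{proof}

The semisimple case is the main theorem of \cite{F3}. An extension to other
compact connected groups is noted there for webs whose types, read as
$0$-$1$-vectors, span $\mathbb R^n$. By Theorem \ref{thm:main}, that condition
is unnecessary.

\section{Example with a Disconnected Group}
Connectedness has entered only through Lemma \ref{lem:gen}. We finally show
that it cannot simply be omitted.

\begin{Proposition}
For $\G=O(2)$, there is a weakly degenerate spin web that is not strongly
degenerate.
\end{Proposition}
\begin{proof}
Let $f,h\ge0$ be smooth functions on $[0,1]$ that are positive precisely on the
open intervals $(\frac1{4r+1},\frac1{4r})$ and $(\frac1{4r+3},\frac1{4r+2})$,
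respectively, where $r=1,2,\dots$. The four paths
$t\mapsto(t,\pm f(t)\pm h(t))$ in $\mathbb R^2$ form a tassel $w$. Its types
are four pairs and the full set $\{1,2,3,4\}$.

For $k\geq 1$, let $\rho_k$ be the irreducible representation with basis
$x_\pm$ in which the rotation by $\alpha$ multiplies $x_\pm$ by
$\mathrm e^{\pm\mathrm ik\alpha}$ and a fixed reflection exchanges $x_+$ and
$x_-$. Label the paths by $\rho_{k_i}$ with $(k_1,k_2,k_3,k_4)=(1,2,3,6)$. Then
$X$ has a basis $x_\epsilon$ indexed by $\epsilon\in\{\pm\}^4$. The vector
$x_{+++-}+x_{---+}$ is invariant under the diagonal action of $\G$, so the spin
web is weakly degenerate.

Let $X_0$ be spanned by the $x_\epsilon$ with an even number of minus signs.
For these $\epsilon$ and all $v\in V_w$, we have
$\sum_{i\in v}\epsilon_ik_i\ne0$. Averaging over the rotations thus gives
$P_vX_0=0$. Moreover, $X_0$ is preserved by $\varphi(g^u)$ whenever $\#u$ is
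even. Now take any regular segment $s$, of type $v$, and construct
\eqref{eq:fact} with $N=1$. The factor $a_1$ involves only parameters bounded
away from $0$, so it is a finite product of elements $g^u$ with $\#u$ even.
Hence $p_s(Tx)=\varphi(a_2)P_v\varphi(a_1)x=0$ for all $x\in X_0$. For $x\ne0$,
the components of $Tx$ lie in the spin web space, do not all vanish, and are
fixed by every $1-p_s$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{BH}
Tim Baer and Jeongwan Haah: Random unitary circuits with constant spectral gap.
{\sf e-print:\ arXiv:2607.20919}.

\bibitem{BS}
John C. Baez and Stephen Sawin: Functional integration on spaces of
connections. {\it J. Funct. Anal.} {\bf 150} (1997) 1--26.
{\sf e-print:\ q-alg/9507023}.

\bibitem{F1}
Christian Fleischhack: Hyphs and the Ashtekar-Lewandowski Measure.
{\it J. Geom. Phys.} {\bf 45} (2003) 231--251.
{\sf e-print:\ math-ph/0001007}.

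\bibitem{F2}
Christian Fleischhack: Parallel Transports in Webs.
{\sf e-print:\ math-ph/0304001}.

\bibitem{F3}
Christian Fleischhack: Proof of a Conjecture by Lewandowski and Thiemann.
{\it Commun. Math. Phys.} {\bf 249} (2004) 331--352.
{\sf e-print:\ math-ph/0304002}.

\bibitem{Ha}
Israel Halperin: The product of projection operators.
{\it Acta Sci. Math. (Szeged)} {\bf 23} (1962) 96--99.

\bibitem{HM}
Karl H. Hofmann and Sidney A. Morris: {\it The Structure of Compact Groups}.
Walter de Gruyter, Berlin, 1998.

\bibitem{LT}
Jerzy Lewandowski and Thomas Thiemann: Diffeomorphism invariant quantum field
theories of connections in terms of webs. {\it Class. Quant. Grav.} {\bf 16}
(1999) 2299--2322. {\sf e-print:\ gr-qc/9901015}.

\bibitem{Pr}
Milan Pr\'ager: On a principle of convergence in Hilbert space (in Russian).
{\it Czechoslovak Math. J.} {\bf 10} (1960) 271--282.

\bibitem{Ri}
Kenneth A. Ribet: Galois action on division points of abelian varieties with
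real multiplications. {\it Amer. J. Math.} {\bf 98} (1976) 751--804.

\end{thebibliography}
\end{document}
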